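# Quadratic Orlik–Solomon algebras: an exact criterion and a universality theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Falk proved that a matroid with quadratic Orlik–Solomon algebra is line-closed. Denham and Yuzvinsky found a stronger necessary condition. We replace these conditions by a necessary and sufficient one, and show that every finitely generated abelian group occurs as the obstruction, even for rank-three matroids satisfying both earlier conditions. Quadraticity therefore depends on the characteristic, and we determine the possible sets of characteristics. We also show that every finite abelian group is the torsion subgroup of the third lower central series quotient of an arrangement group, and give an explicit example with 13 lines.

## 1. Introduction

Let $G$ be a simple matroid on a finite set $\Omega$. Let $E$ be the exterior algebra over $\mathbb Z$ on generators $e_a$, $a\in\Omega$, with the derivation $\partial e_a=1$. The Orlik–Solomon ideal $I$ is generated by the $\partial e_C$ for circuits $C$. For $d\ge2$, let $J_d$ be generated by those with $|C|\le d+1$. Put
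$$A=E/I,\qquad A_d=E/J_d,\qquad Q_r(G)=(I/E^{>0}I)^r .$$
Thus $A_2$ is the quadratic closure of $A$, and $Q_r=I^r/J_{r-1}^r$ for $r\ge3$.

The group $A$ is free abelian [OT], so $A_{r-1}^r\cong A^r\oplus Q_r$. By induction on the degree, for any field $\mathbb K$,
$$A_d\otimes\mathbb K=A\otimes\mathbb K\iff Q_r\otimes\mathbb K=0\ \text{ for all } r>d. \tag{1}$$
For $d=2$, this is the statement that $A$ is *quadratic over* $\mathbb K$.

### Previous results

Falk [F] proved that the *nbb* monomials are linearly independent in $A_2\otimes\mathbb K$. He deduced that $G$ is line-closed if $A$ is quadratic, and proved analogues for every $d$. He also posed the problem of finding a combinatorial basis of $A_2$.

The strongest general necessary condition I know of is due to Denham and Yuzvinsky [DY]. Call a partition of $\Omega$ *admissible* if every line meets at most two blocks. Call $G$ *3-independent* if no admissible partition puts the points of a circuit in pairwise distinct blocks. They proved
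$$\text{quadratic}\ \Longrightarrow\ \text{3-independent}\ \Longrightarrow\ \text{line-closed},$$
showed that both converses fail, and recorded the problem of finding a condition equivalent to quadraticity.

Supersolvability is sufficient for quadraticity [BZ]. Le, Lowen and McCullough [LLM] recently constructed non-supersolvable examples that are even Koszul.

All these conditions are independent of the field. Măcinic, Matei and Papadima [MMP] raised the question of torsion in the groups $Q_r$ and proved that there is none for graphs. The preprint [M] asserts that there is never any. The results below contradict that assertion; see the remark in §6.

For the fundamental group $\pi$ of a complex arrangement complement, torsion in the lower central series quotients $\operatorname{gr}_k\pi$ is known to occur in degrees $k\geq 4$ [AGV]. Suciu [S, Questions 6.3 and 7.7] asks whether degree three is always torsion-free, and whether every arrangement that is decomposable over $\mathbb Q$ is decomposable.

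### New results

For a flat $X$ of rank $r$, let $\Delta_X$ be the simplicial complex of subsets of $X$ that contain no circuit of size $r+1$. Let $\Sigma_{d,p}$ consist of all subsets of $\Omega$ of size at most $p$, together with the $(p+1)$-subsets that contain a circuit of size at most $d+1$.

A *balanced weighting* of $X$ is an alternating function $\omega$ on $X^{r+1}$ that is supported on circuits and satisfies
$$\sum_{i=0}^{r+1}(-1)^i\omega(x_0,\dots,\widehat{x_i},\dots,x_{r+1})=0\qquad\text{for all }x_0,\dots,x_{r+1}\in X.$$

**Theorem A (exact criterion).** Let $G$ be a simple matroid and let $d\ge2$.

1. For $p\ge1$, we have $A_d^p\cong\widetilde H_{p-1}(\Sigma_{d,p})\oplus\widetilde H_{p-2}(\Sigma_{d,p-1})$.
2. For $r\ge2$, we have $Q_r(G)\cong\bigoplus_X\widetilde H_{r-1}(\Delta_X)$, summed over the flats of rank $r$.
3. The equality $A_d\otimes\mathbb K=A\otimes\mathbb K$ holds if and only if no flat of rank greater than $d$ has a nonzero $\mathbb K$-valued balanced weighting.

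The proof is elementary, and the theorem of [DY] follows from it (Lemma 1). The main result is that the groups in this criterion are arbitrary.

**Theorem B (universality).** Let $T$ be a finitely generated abelian group.

1. For every sufficiently large prime power $q$, there is a rank-three matroid $G$, representable over $\mathbb F_q$, that is 3-independent (hence line-closed) and has $Q_3(G)\cong T$.
2. For every $r\ge4$, there is a rank-$r$ matroid $G$, representable over $\mathbb Q$, with $Q_r(G)\cong T$.

**Corollary C.** Fix $d\ge2$. A set of characteristics has the form
$$\{\operatorname{char}\mathbb K: A_d(G)\otimes\mathbb K=A(G)\otimes\mathbb K\}$$
for some $G$ if and only if it is empty, or contains $0$ and all but finitely many primes. In particular, no field-independent condition on matroids characterizes quadraticity over every field.

The next theorem shows where torsion begins. Let $G$ have rank three and let $D$ be a line. Call distinct points $a,b\notin D$ *joined* if their line contains a point of $D$, and denote that point by $\delta(a,b)$.

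For an unjoined pair $a,b$, let $\Gamma_{ab}$ be the graph on $D$ with an edge $\{\delta(s,a),\delta(s,b)\}$ for each $s$ joined to both. Let $c_{ab}$ be its number of components. Let $\nu$ be the number of 3-subsets of $\Omega\setminus D$ that contain no joined pair.

**Theorem D.**

1. Suppose $D$ meets every line with at least three points. Then $Q_3(G)$ is free of rank $\nu+\sum(c_{ab}-1)$, summed over the unjoined pairs. Over any field, $A$ is quadratic if and only if $G$ is 3-independent.
2. Every nonzero finite abelian group is the torsion subgroup of $Q_3(G)$ for a rank-three matroid $G$, representable over $\mathbb Q$, in which some line $D$ meets all lines with at least three points except one three-point line.

**Corollary E.** Every finite abelian group is the torsion subgroup of $\operatorname{gr}_3\pi$ for a central arrangement in $\mathbb C^3$ defined over $\mathbb Q$. There is such an arrangement of 13 planes with
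$$A_2^3\cong\mathbb Z^{94}\oplus\mathbb Z/2,\qquad \operatorname{gr}_3\pi\cong\mathbb Z^{42}\oplus\mathbb Z/2 .$$
It is decomposable over $\mathbb Q$ but not over $\mathbb F_2$.

This answers both of Suciu's questions negatively. It also shows that Falk's basis problem has no field-independent solution, even for rational arrangements.

One case is left open. The examples in Theorem B(1) are represented over finite fields, and I do not know whether the algebra of a complex arrangement can be quadratic over $\mathbb Q$ but not over some $\mathbb F_p$.

## 2. The criterion

For $X\subseteq\Omega$, let $E_X$ be the exterior algebra on $X$. Then $(E_X,\partial)$ is the augmented chain complex of the simplex on $X$, with $E_X^p$ the group of $(p-1)$-chains. Let $V_X$ be spanned by the $e_a-e_b$ with $a,b\in X$, and put $V=V_\Omega$. The standard identity
$$\partial(e_{a_0}\cdots e_{a_p})=(e_{a_1}-e_{a_0})\cdots(e_{a_p}-e_{a_0}) \tag{2}$$
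shows that $\Lambda^pV_X=\partial E_X^{p+1}$ is the group of cycles.

**Proof of Theorem A.** (1) Fix $o\in\Omega$ and put $U_d=\Lambda V/(\partial e_C:|C|\le d+1)$, where $C$ runs over circuits. Since $E=\Lambda V\oplus e_o\Lambda V$, we have
$$A_d=U_d\oplus e_oU_d,\qquad U_d\cong A_d/(e_o).$$
By (2), the relations of $U_d$ in degree $p$ are spanned by the $\partial e_S$, where $|S|=p+1$ and $S$ contains a circuit of size at most $d+1$. Hence $U_d^p=\widetilde H_{p-1}(\Sigma_{d,p})$.

(2) Let $\mathcal D\subseteq E^r$ be spanned by the monomials of dependent sets. For $c\in C$ we have $e_c\,\partial e_C=e_C$, so $\mathcal D\subseteq E^{>0}I$.

The group $I^r$ is spanned by the products $e_R\,\partial e_C$ with $|R|+|C|=r+1$, and $(E^{>0}I)^r$ by those with $R\neq\emptyset$. Such a product lies in $\mathcal D$ if $R$ meets $C$. Otherwise it is congruent to $\pm\partial e_{R\cup C}$ modulo $\mathcal D$. So, modulo $\mathcal D$, the group $I^r$ is spanned by the $\partial e_S$ for dependent $(r+1)$-sets $S$, and $(E^{>0}I)^r$ by those for which $S$ is not a circuit. If $S$ has rank less than $r$, then $\partial e_S\in\mathcal D$.

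Now $E^r/\mathcal D=\bigoplus_XE_X^r/\mathcal D_X$, where $X$ runs over the flats of rank $r$ and $\mathcal D_X=\mathcal D\cap E_X$. Therefore
$$Q_r\cong\bigoplus_X (Z_X+\mathcal D_X)/(B_X+\mathcal D_X),$$
where $Z_X$ and $B_X$ are the $(r-1)$-cycles and boundaries of $\Delta_X$. If $z\in Z_X\cap\mathcal D_X$ and $x\in X$, then $z=\partial(e_xz)$, and no monomial of $e_xz$ is a circuit. Thus $z\in B_X$, and the summand equals $Z_X/B_X$.

(3) The simplex is acyclic, so $\partial$ induces an isomorphism
$$E_X^{r+1}\big/\big(\partial E_X^{r+2}+\operatorname{span}\{e_S:S\text{ is not a circuit}\}\big)\ \cong\ \widetilde H_{r-1}(\Delta_X). \tag{3}$$
The homomorphisms from this group to $\mathbb K$ are exactly the balanced weightings. Apply part (2) and equivalence (1). ∎

**Lemma 1.** If $G$ is not 3-independent, then some flat of rank at least three has a nonzero integer balanced weighting with values in $\{0,\pm1\}$.

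*Proof.* Take an admissible partition for which some circuit has its points in distinct blocks. Let $C=\{c_0,\dots,c_r\}$ be a smallest such circuit. Then $r\ge3$. Let $X$ be the closure of $C$.

Define $\gamma:X\to\{0,\dots,r\}$ by sending the block of $c_i$ to $i$ and all other blocks to $0$. Let $\omega(x_0,\dots,x_r)$ be the sign of $(\gamma x_0,\dots,\gamma x_r)$ if this is a permutation, and $0$ otherwise. This is a cocycle, being the pullback of a top-dimensional cochain on a simplex. A set in its support is dependent and has its points in distinct blocks, so it is a circuit by the minimality of $C$. ∎

**Rank three.** From now on we write $a$ for $e_a$ and $\langle a,b\rangle$ for the line through $a$ and $b$. If $G$ has rank three, then $\Delta_\Omega$ and $\Sigma_{2,3}$ have the same 3-skeleton. Hence
$$Q_3(G)\cong U_2^3\cong\big(A_2/(o)\big)^3 .$$
Let $[a,b,c,d]$ be the class of $\partial(abcd)$. It is alternating and vanishes when three entries lie on a line. The five-term relation $\partial^2=0$ gives two rules:

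* **(R1)** If $x,y,z$ are collinear, then $[x,y,a,b]+[y,z,a,b]=[x,z,a,b]$.
* **(R2)** If some $s\in\Omega$ is collinear with $a,b$ and also with $c,d$, then $[a,b,c,d]=0$.

Rule (R2) is the identity used in [F, §2] for parallel arrangements.

## 3. Encoding a group by a configuration

We use the standard device of presenting a group by part of its addition table. Let $T\neq0$ be a finitely generated abelian group. Choose a finite presentation with generators $g_1,\dots,g_n$, and write each relator as a sum of terms $\pm g_i$. Let $\Theta\subseteq T$ consist of $0$, the $g_i$, the $2g_i$, the partial sums of the relators, and the negatives of all these. Put
$$N=\{x=(x_1,x_2,x_3)\in\Theta^3:x_1+x_2+x_3=0\},\qquad o=(0,0,0).$$

**Lemma 2.** The abelian group with generators $u_k(x)$, for $x\in N$ and $k=1,2,3$, and relations
$$u_1(x)+u_2(x)+u_3(x)=0,\qquad u_k(o)=0,\qquad u_k(x)=u_k(x')\ \text{ if }x_k=x'_k$$
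is isomorphic to $T$ by $u_k(x)\mapsto x_k$.

*Proof.* Write $u_k(x)=[x_k]_k$, so that $[0]_k=0$. The permutations of $(a,-a,0)$ give $[a]_i=-[-a]_j$ for all $i\ne j$. Hence $[a]_i=[a]$ is independent of $i$. Moreover $[-a]=-[a]$, and $[a+b]=[a]+[b]$ whenever $a,b,a+b\in\Theta$. So the $[g_i]$ generate the group and satisfy the relators of $T$. The map $g_i\mapsto[g_i]$ is the required inverse. ∎

In what follows, $\{i,j,k\}=\{1,2,3\}$. A *tie* is a triple $\tau=(i,j,\{x,x'\})$ with $x\ne x'$ in $N$ and $x_k=x'_k$. Each element of $\Theta$ occurs as the $k$th coordinate of at least two elements of $N$. So for every $x\in N$ and every ordered pair $(i,j)$ there is a tie $(i,j,\{x,x'\})$.

In a projective plane over a field, take two lines $\ell$ and $L$ and three points $p_1,p_2,p_3\in\ell\setminus L$. Place the elements of $N$ at distinct points of $L\setminus\ell$. For each tie $\tau=(i,j,\{x,x'\})$, choose a line $m_\tau$ through $p_j$ and add the points
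$$t_\tau=m_\tau\cap\langle p_i,x\rangle,\qquad t'_\tau=m_\tau\cap\langle p_i,x'\rangle,\qquad y_\tau=m_\tau\cap L .$$
Call the resulting configuration $G_T$.

**Lemma 3.** Over $\mathbb Q$, and over every sufficiently large finite field, the $m_\tau$ can be chosen with the following properties. Every line containing three points of $G_T$ is one of $\ell$, $L$, $\langle p_i,x\rangle$ with $x\in N$, or $m_\tau$. These lines contain only the points of $G_T$ placed on them by the construction.

*Proof.* Treat the ties one at a time. Require that $m_\tau$ contain no earlier point except $p_j$. Require also that each new point lie on no line spanned by earlier points, except the line on which it is placed. As $m_\tau$ varies through $p_j$, each new point moves injectively along its line. So the number of excluded choices is bounded independently of the field. ∎

## 4. Proof of Theorem B and Corollary C

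We surround the configuration by almost all points of a finite plane. The next lemma shows that, in degree three, the added points behave as a single point.

**Lemma 4.** Declare $h$ lines of $\mathbb P^2(\mathbb F_q)$ *bad* and all others *good*, where $q\ge3h$. Let $F$ be the set of points on no bad line, and let $Z$ be any subset of the union of the bad lines. Let $G$ be the matroid on $Z\cup F$. Then $Q_3(G)$ is the degree-three part of the quotient of $E_Z$ by the relations

* $ab=0$ if $\langle a,b\rangle$ is good;
* $\partial(abc)=0$ if $a,b,c$ lie on a bad line.

The monomial $abc$ corresponds to $[f,a,b,c]$ for any $f\in F$.

*Proof.* Every line through a point of $F$ is good, and a good line has at most $h$ points outside $F$. We claim that
$$[f,f',a,b]=0\qquad\text{for all } f,f'\in F \text{ and } a,b\in Z\cup F.$$
We may assume that $f\ne f'$ and that $a,b$ lie off $m=\langle f,f'\rangle$.

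Let $g\in\{f,f'\}$. If $g,a,b$ are collinear, then $[g,y,a,b]=0$ for all $y$. Otherwise projection from $b$ is a bijection from $m$ to the good line $\langle g,a\rangle$. By (R2), $[g,y,a,b]=0$ for every $y\in m\cap F$ whose image lies in $F$. In either case, at most $h$ points $y\in m\cap F$ have $[g,y,a,b]\neq0$.

Since $|m\cap F|\ge q+1-h>2h$, some $y\in m\cap F$ satisfies $[f,y,a,b]=[f',y,a,b]=0$. The claim follows from (R1).

By (2), the claim says that $V_F$ annihilates $U_2^2$. So $Q_3(G)$ is the degree-three part of $U_2/(V_F)\cong A_2/(f:f\in F)$. The relations of a good line are spanned by the products $(a-f)(b-f)$, with $f$ a fixed point of $F$ on that line. They become $ab=0$. Bad lines contain no point of $F$, so their relations are unchanged. ∎

**Proof of Theorem B(1).** For $T=0$, take three noncollinear points. Otherwise construct $G_T$ over $\mathbb F_q$, and let $Y$ consist of $N$ and all the points $t_\tau,t'_\tau$. Choose a new point $z$ on $\langle p_1,o\rangle$ that lies on no other line spanned by $G_T$. Put
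$$Z=\{p_1,p_2,p_3\}\cup Y\cup\{z\}.$$
Let the bad lines be $\ell$ and all $\langle p_i,a\rangle$ with $a\in Y$. Their number is bounded in terms of $T$, so Lemma 4 applies for large $q$. We compute the group it describes.

*Generators.* Call two points of $Z$ *adjacent* if they span a bad line. A monomial $abc$ vanishes unless its points form a *triangle*, meaning that they are pairwise adjacent and not collinear.

Call the lines $\langle p_i,x\rangle$, for $x\in N$, and $m_\tau$ *struts*. Each strut contains at least two points of $Y$. Every bad line other than $\ell$ and the struts contains exactly two points of $Z$.

The point $z$ lies on only one bad line, so it is in no triangle. There is also no triangle inside $Y$. Indeed, two points of $N$ are never adjacent, so such a triangle would have some $m_\tau$ as a side. Its other sides would then be $\langle p_i,x\rangle$ and $\langle p_i,x'\rangle$, which meet at $p_i\notin Y$.

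So there are two kinds of generators:

* $u_k(a)=p_ip_ja$, with $a\in Y$ and $(i,j,k)$ in cyclic order;
* $p_jab$, with $a,b\in Y$ on a strut through some $p_i\ne p_j$.

*Relations.* It remains to multiply the relations of each bad line by the points $w\in Z$ off that line. The choice $w=z$ gives nothing. The line $\ell$ gives
$$u_1(a)+u_2(a)+u_3(a)=0\qquad(a\in Y). \tag{4}$$
The relations of a strut $m$ through $p_i$ are spanned by the elements $ab+p_i(a-b)$, with $a,b\in (Z\cap m)\setminus\{p_i\}$. There are three cases.

(i) If $w=p_j$ and $a,b\in Y$, we get
$$p_jab=p_ip_j(a-b). \tag{5}$$
These relations eliminate each generator of the second kind exactly once.

(ii) If $w=p_j$ and $b=z$, then $m=\langle p_1,o\rangle$, and we get $p_jp_1a=0$ for $j=2,3$. With (4), this says that all three $u_k(a)$ vanish for $a\in Y\cap m$.

(iii) Let $w\in Y\setminus m$. Then $wab=0$, so the relation reads $wp_ia=wp_ib$. The point $w$ is adjacent to at most one point of $Z\cap m$ other than $p_i$, while $|Y\cap m|\ge2$. So these relations say exactly that $wp_ia=0$ whenever $a\in Y\cap m$ is adjacent to $w$. By (5), they are equivalent to
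$$u_k(w)=u_k(a)\quad\text{if $a$ lies on struts through $p_i$ and $p_j$, and $w$ lies on the latter}, \tag{6}$$
where $a,w\in Y$.

Take first $a=x\in N$ in (6). Since $x$ lies on struts through all three of $p_1,p_2,p_3$, we get $u_k(w)=u_k(x)$ for two values of $k$, and hence for all three by (4). This identifies the generators at $t_\tau$ and $t'_\tau$ with those at $x$ and $x'$ respectively, where $\tau=(i,j,\{x,x'\})$.

For $a=t_\tau$ or $a=t'_\tau$, the only further relation in (6) is $u_k(t_\tau)=u_k(t'_\tau)$, that is, $u_k(x)=u_k(x')$. Case (ii) becomes $u_k(o)=0$. We have reached the presentation of Lemma 2, so $Q_3(G)\cong T$.

*3-independence.* Under this isomorphism, every element of $\Theta$ is a class $[f,p_i,p_j,x]$. If $G$ were not 3-independent, Lemma 1 would give a nonzero homomorphism $\varphi:T\to\mathbb Z$ with $\varphi(\Theta)\subseteq\{0,\pm1\}$. But $\Theta$ contains twice each generator, which forces $\varphi=0$. ∎

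**Proof of Theorem B(2).** Choose a connected simplicial complex $H$ of dimension at most two on $[n]$, $n\ge3$, with $H_1(H)\cong T$. We may assume that its 1-skeleton is complete. Indeed, if nonadjacent vertices $a,b$ have a common neighbour $c$, adding $ab$ and $abc$ preserves the homotopy type.

Build a set $P\subset\mathbb Q^2$ on the vertical lines with abscissae $1,\dots,n$, starting with the points $(a,a^2)$. For each triangle of $H$, add the three points where a generic line meets the three corresponding verticals. These triples are then the only non-vertical collinear triples of $P$.

Represent $(\alpha,\beta)\in P$ by $(\alpha,\beta,1)\in\mathbb Q^3\subset\mathbb Q^r$, and put $v=(0,1,0)$. Let $b_1,\dots,b_{r-3}$ be the remaining standard basis vectors, and put
$$b_0=v-b_1-\dots-b_{r-3},\qquad B=\{b_0,\dots,b_{r-3}\}.$$
The matroid $G$ on $P\cup B$ is simple of rank $r$.

In any linear dependence, all elements of $B$ have the same coefficient. Circuits inside $P$ have at most four elements. So the circuits of size $r+1$ are the sets $B\cup\{a,b,c\}$ for which $\{v,a,b,c\}$ is a circuit. This means that $a,b,c\in P$ are noncollinear and lie on distinct verticals.

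By (3), $Q_r(G)$ is therefore the quotient of $E_P^3/\partial E_P^4\cong\Lambda^2V_P$ by the elements $\partial(abc)$ for all other triples. By (2), the triples with two points on a common vertical span the kernel of $\Lambda^2V_P\to\Lambda^2V_{[n]}$. The target is the group of 1-cycles of $H$, and the remaining triples map to the boundaries of the triangles of $H$. Hence $Q_r(G)\cong H_1(H)\cong T$. ∎

**Proof of Corollary C.** The group $\bigoplus_{r>d}Q_r$ is finitely generated, so (1) gives necessity. For sufficiency, apply Theorem B in rank $d+1$. Take $T=\mathbb Z$ for the empty set. Otherwise take $T=\bigoplus\mathbb Z/p$, summed over the excluded primes. ∎

## 5. Proof of Theorem D

Let $G$ have rank three, let $D$ be a line, and put $P=\Omega\setminus D$. Fix $o\in D$ and set $e_o=0$, so that $W=V_D$ is spanned by the points of $D$. For an unjoined pair $a,b$, put
$$W_{ab}=W/(x-y:\{x,y\}\text{ is an edge of }\Gamma_{ab})\cong\mathbb Z^{c_{ab}-1}.$$
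Let $Q'$ be the degree-three part of $\Lambda V$ modulo the relations of the lines that meet $D$, including $D$ itself.

**Lemma 5.** We have
$$Q'=\mathbb Z^\nu\oplus\bigoplus_{\{a,b\}\text{ unjoined}}ab\cdot W_{ab},$$
where $\mathbb Z^\nu$ has as basis the monomials of the triples with no joined pair. If $s,a$ are joined and $b\in P\setminus\{s,a\}$, then in $Q'$
$$sa\cdot W=0,\qquad sab=(ab-sb)\,\delta(s,a). \tag{7}$$

*Proof.* Modulo the relations $\Lambda^2W$ of $D$, the degree-three part is $E_P^3\oplus(E_P^2\otimes W)$. The other relations are generated by
$$(s-\delta)(a-\delta)=sa+(a-s)\delta,\qquad\delta=\delta(s,a),$$
for joined pairs $s,a$. Multiplying by $W$ and by $b$ gives (7). Multiplying by $s$ or $a$ gives nothing new.

Consider a triple in $P$. If it has no joined pair, its monomial occurs in no relation. If it has one, (7) eliminates its monomial. If it has three, (7) says only that its monomial is zero. Finally, if $s$ is joined to $a$ and $b$ but $a,b$ are unjoined, then (7) gives
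$$sab=ab\,\delta(s,a)=ab\,\delta(s,b).$$
This eliminates $sab$ and imposes the edge relation of $\Gamma_{ab}$ belonging to $s$. ∎

**Proof of Theorem D(1).** Here $Q_3(G)=Q'$, which gives the formula. Quadraticity implies 3-independence by Lemma 1 and Theorem A.

Conversely, suppose $Q'\ne0$. It suffices to find an admissible partition with four blocks, since any transversal of it is a circuit. Note that an unjoined pair forms a two-point line.

If $\{a,b,c\}\subseteq P$ has no joined pair, use $\{a\},\{b\},\{c\}$ and the remaining points.

Otherwise some $\Gamma_{ab}$ is disconnected. Let $D_1$ be a component. Let $B_1$ consist of $D_1$ and all $s\in P$ with $\delta(s,a)\in D_1$ or $\delta(s,b)\in D_1$. Let $B_2$ be the complement of $B_1\cup\{a,b\}$.

A line meeting three of the blocks $\{a\},\{b\},B_1,B_2$ must contain a point $x\in D$ and exactly one of $a,b$. By the definition of $\Gamma_{ab}$, all its other points lie in the block of $x$. This is a contradiction, so the partition is admissible. ∎

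For example, Yuzvinsky's matroid in [F, §2] has the lines $123$, $148$, $257$, $456$ and $D=3678$. Here $\nu=0$ and $c_{15}=c_{24}=2$, so $Q_3\cong\mathbb Z^2$. This agrees with the dimensions $16$ and $14$ computed there.

We now allow one exceptional line. Let $\ell=\{p_1,p_2,p_3\}$ be a line of $G$ disjoint from $D$, and put $S=\Omega\setminus(\ell\cup D)$. Call the lines $\langle p_i,x\rangle$ with $x\in D$ *spokes*. Assume the following.

* **(a)** Every line with at least three points is $\ell$, $D$, or a spoke.
* **(b)** Each $t\in S$ lies on exactly two spokes, $\langle p_i,x\rangle$ and $\langle p_j,y\rangle$.
* **(c)** For each such $t$, no spoke through $p_k$ meets both of these spokes in points of $G$.

Let $T_G$ be the abelian group with generators $u_k(x)$, for $x\in D$ and $k=1,2,3$. Its relations are $\sum_ku_k(x)=0$ and $u_k(o)=0$, together with one relation $u_k(x)=u_k(y)$ for each $t$ as in (b).

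**Proposition 6.** Under (a)–(c), we have $Q_3(G)\cong T_G\oplus\mathbb Z^\rho$, where
$$\rho=\nu-1-|S|+\sum(c_{ab}-1)$$
and the sum runs over the unjoined pairs not contained in $\ell$.

*Proof.* The group $Q_3(G)$ is $Q'$ modulo the multiples of $\sigma=p_1p_2+p_2p_3+p_3p_1$. The products $p_i\sigma$ kill the basis element $p_1p_2p_3$ of $\mathbb Z^\nu$. The three summands $p_ip_jW_{p_ip_j}$, taken modulo $\sigma W$, form $T_G$, with $u_k(x)=p_ip_jx$ for $(i,j,k)$ in cyclic order.

It remains to impose $t\sigma=0$ for each $t\in S$. After renumbering, $t$ lies on $\langle p_1,x\rangle$ and $\langle p_2,y\rangle$. By (7) and $\sigma x=0$,
$$t\sigma=p_1p_2x+(p_2p_3-tp_3)y-(p_1p_3-tp_3)x=(p_2p_3-tp_3)(y-x).$$

Let $D_x$ be the set of $w\in D$ such that $\langle p_3,w\rangle$ meets $\langle p_1,x\rangle$. Define $D_y$ in the same way using $\langle p_2,y\rangle$. These sets contain $x$ and $y$ respectively, and they are disjoint by (c). Every edge of $\Gamma_{tp_3}$ lies within one of them.

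So $x$ and $y$ lie in different components, and $y-x$ is part of a basis of $W_{tp_3}$. The relation $t\sigma=0$ therefore just eliminates one basis element of $tp_3W_{tp_3}$, by equating it with an element of $T_G$. Different points $t$ use different summands. ∎

**Proof of Theorem D(2).** Take $G=G_T$ over $\mathbb Q$, with $D$ consisting of $N$ and the points $y_\tau$. Lemma 3 gives (a) and (b).

For a tie $\tau=(i,j,\{x,x'\})$, the only spoke through $p_k$ that meets $m_\tau$ in $G$ is the two-point line $\{p_k,y_\tau\}$. It meets neither $\langle p_i,x\rangle$ nor $\langle p_i,x'\rangle$ in $G$. So (c) holds.

In $T_G$, the tie imposes $u_k(x)=u_k(y_\tau)=u_k(x')$ and leaves one free generator at $y_\tau$. By Lemma 2, $T_G$ is the direct sum of $T$ and a free abelian group. Apply Proposition 6. ∎

## 6. Proof of Corollary E

Let $G$ be the matroid of a complex arrangement whose complement has fundamental group $\pi$. Put $H=(E^1)^*$. The holonomy Lie ring $\mathfrak h$ is the free Lie ring on $H$ modulo the ideal generated by $(A^2)^*\subseteq\Lambda^2H$. We use the theorem of Porter and Suciu [PoS] that $\operatorname{gr}_3\pi\cong\mathfrak h_3$ over $\mathbb Z$ for every complex arrangement.

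Since $A^2$ is free, $\mathfrak h_2=(I^2)^*$. The degree-three part of the free Lie ring is $H\otimes\Lambda^2H$ modulo the Jacobi relations. Therefore
$$\mathfrak h_3=\operatorname{coker}\big(\Lambda^3H\to H\otimes(I^2)^*\big).$$
This map is the transpose of the multiplication $\mu:E^1\otimes I^2\to E^3$, so this is the integral form of Falk's formula for $\phi_3$.

The cokernel of $\mu$ is $A_2^3\cong A^3\oplus Q_3$. By the Smith normal form, $\operatorname{gr}_3\pi$ and $Q_3(G)$ have isomorphic torsion subgroups. Theorem D(2) now gives the first assertion; for the trivial group, use the coordinate planes.

**The example.** Use affine coordinates $(X,Y)$. Let $D$ consist of the points $x_n=(n,n)$ for $n=0,1,3,7$. Let $p_1,p_2,p_3$ be the points at infinity for which the spokes through $x_n$ are $X=n$, $Y=n$ and $X+Y=2n$ respectively. Add these six points:

| Point | Spokes | Relation in $T_G$ |
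|---|---|---|
| $t_1=(0,1)$ | $\langle p_1,x_0\rangle,\ \langle p_2,x_1\rangle$ | $u_3(x_0)=u_3(x_1)$ |
| $t_2=(6,0)$ | $\langle p_2,x_0\rangle,\ \langle p_3,x_3\rangle$ | $u_1(x_0)=u_1(x_3)$ |
| $t_3=(7,-7)$ | $\langle p_3,x_0\rangle,\ \langle p_1,x_7\rangle$ | $u_2(x_0)=u_2(x_7)$ |
| $t_4=(-5,7)$ | $\langle p_3,x_1\rangle,\ \langle p_2,x_7\rangle$ | $u_1(x_1)=u_1(x_7)$ |
| $t_5=(1,5)$ | $\langle p_1,x_1\rangle,\ \langle p_3,x_3\rangle$ | $u_2(x_1)=u_2(x_3)$ |
| $t_6=(3,7)$ | $\langle p_1,x_3\rangle,\ \langle p_2,x_7\rangle$ | $u_3(x_3)=u_3(x_7)$ |

The corresponding arrangement is defined by the forms $z_1$, $z_2$, $z_1-z_2$, and $\alpha z_1+\beta z_2+z_3$ for the ten affine points $(\alpha,\beta)$.

The pairs $t_2t_5$ and $t_4t_6$ lie on spokes. The other thirteen pairs of points $t_i$ span the lines
$$X+6Y=6,\quad 8X+7Y=7,\quad 6X+5Y=5,\quad Y=4X+1,\quad Y=2X+1,$$
$$7X+Y=42,\quad 7X+11Y=42,\quad 7X+3Y=42,\quad 7X+6Y=7,$$
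$$2X+Y=7,\quad 7X+2Y=35,\quad X+3Y=16,\quad Y=X+4.$$
These are distinct and contain no $p_i$ or $x_n$, which proves (a). Condition (b) is immediate from the coordinates.

A failure of (c) would give a triangle of spokes with at most one vertex in $D$ and the others in $S$. Only two spokes contain two points of $S$. So the other spokes of $t_2,t_5$, or those of $t_4,t_6$, would have to meet in $D$. The table shows that they do not.

Take $o=x_0$ and write $u=(u_1,u_2,u_3)$. The first five relations in the table give
$$u(x_1)=(g,-g,0),\qquad u(x_3)=(0,-g,g),\qquad u(x_7)=(g,0,-g)$$
for a single generator $g$. The sixth says that $2g=0$. Thus $T_G\cong\mathbb Z/2$.

The triples with no joined pair are $\ell$, three triples with one point in $\ell$, and twelve triples in $S$. So $\nu=16$. There are $19$ unjoined pairs not contained in $\ell$. Their graphs have $20$ edges in total: $16$ with $s\in\ell$ and $4$ with $s\in S$. Only the graphs of $t_1t_6$, $t_2t_4$ and $t_3t_5$ have more than one edge, and each of these consists of two disjoint edges. So all the graphs are forests, and
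$$\rho=16-1-6+(19\cdot3-20)=46 .$$

There are nine three-point lines and three four-point lines, so $I^2$ has rank $18$. Hence $U_2^2$ is free of rank $\binom{12}2-18=48$, and
$$A_2^3\cong U_2^3\oplus U_2^2\cong\mathbb Z^{94}\oplus\mathbb Z/2.$$
The map $\mu:\mathbb Z^{234}\to\mathbb Z^{286}$ therefore has rank $192$, which gives $\operatorname{gr}_3\pi\cong\mathbb Z^{42}\oplus\mathbb Z/2$.

By definition [PaS], an arrangement is decomposable over $\mathbb K$ if $\dim\mathfrak h_3\otimes\mathbb K=2\sum_m\binom{|m|}3$, summed over the lines $m$ of $G$. Here the right side is $2(9+3\cdot4)=42$. The left side is $42$ over $\mathbb Q$ and $43$ over $\mathbb F_2$. ∎

**Remark.** The torsion-freeness assertion in [M] rests on its Proposition 3.2. That proposition says that, for a suitable order, the degree-$r$ elements of the reduced Gröbner basis of $I$ give a basis of $Q_r\otimes\mathbb K$. It would follow that every quadratic Orlik–Solomon ideal in rank three has a quadratic Gröbner basis, which forces supersolvability [BZ]. The arrangement $X_2$ in [F, §3] is quadratic but not free, hence not supersolvable. So the proposition already fails for that example.
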